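\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\osc}{\operatorname{osc}}

\title{A short proof of strict differentiability\\ and local monotonicity in $P$-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a function of one variable, definable in a $P$-minimal structure, is strictly differentiable outside a finite set and has the Local Jacobian Property. The $p$-adic Local Monotonicity Theorem of Kuijpers and Leenknegt follows. The proof applies one colouring lemma twice: first to bound the difference quotients, and then to shrink their oscillation. It works directly in every $P$-minimal structure, and its only substantial external input is quantifier elimination for $p$-adically closed fields.
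\end{abstract}

\section{Introduction}

By the Monotonicity Theorem, the domain of an $o$-minimal function of one variable splits into finitely many points and intervals, on each of which the function is constant or continuous and strictly monotone \cite{vdd}. Haskell and Macpherson \cite{HM} conjectured a local analogue for $P$-minimal structures, with monotonicity understood as follows.

\begin{definition}
Let $K$ be an ultrametric field. A function $f$ is \emph{locally strictly monotone} on $V\subseteq K$ if each point of $V$ lies in a ball $B\subseteq V$ which $f$ maps bijectively onto a ball, in such a way that for $x,y,z\in B$,
\[\abs{x-z}<\abs{x-y}\ \Rightarrow\ \abs{f(x)-f(z)}<\abs{f(x)-f(y)}.\]
\end{definition}

The conjecture says that, away from finitely many points, a definable function is locally constant or locally strictly monotone. Kuijpers and Leenknegt \cite{KL} deduced it from a differentiability theorem, which they proved for \emph{strictly} $P$-minimal structures: those elementarily equivalent to a $P$-minimal expansion of a finite extension of $\Qp$. Johnson \cite{J} later proved generic strict differentiability for all $P$-minimal structures, also in several variables. The purpose of this paper is to give a simpler proof of the one-variable results.

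\subsection{Differentiation in the $p$-adic context}

For a function $f:X\subseteq K\to K$ and distinct $x,y\in X$, put
\[q(x,y)=\frac{f(y)-f(x)}{y-x}.\]
We call the values $q(x,y)$ with $x,y\in B$ the \emph{slopes} of $f$ on $B$.

\begin{definition}
The function $f$ is \emph{strictly differentiable} at an interior point $a$ of $X$ if $q(x,y)$ has a limit $Df(a)\in K$ as $(x,y)\to(a,a)$.
\end{definition}

If $Df(a)\neq0$, then $f$ multiplies all distances near $a$ by $\abs{Df(a)}$, which is why this notion is relevant to monotonicity. A vanishing derivative says much less. The familiar map $\sum a_np^n\mapsto\sum a_np^{2n}$ on $\Qp$ is injective and has strict derivative zero everywhere (see \cite{Sch,KL}). Its slopes shrink each time the increment is multiplied by $p$. We will see that for a definable function, on a suitable ball, multiplying the increment by $p$ does not change the size of a slope at all.

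\subsection{Basic definitions and facts}

Let $K$ be $p$-adically closed, that is, elementarily equivalent as a ring to a finite extension $F$ of $\Qp$. An expansion of the ring $K$ is \emph{$P$-minimal} if, in every elementarily equivalent structure, each definable subset of the field is definable in the ring language. We fix such an expansion. Parameters are always allowed in definitions.

The valuation ring $\cO$ is definable in the ring language. We write the value group $\abs{K^\times}$ multiplicatively; it need not embed in the reals. Let $\pi$ be a uniformizer. A \emph{ball} is a set $B(a,r)=\{x:\abs{x-a}\le r\}$ with $r\in\abs{K^\times}$. As the value group is discrete, these are also the open balls. A subset of $\abs{K^\times}$ is called definable if its preimage in $K$ is.

Let $P_n$ be the group of nonzero $n$-th powers. The following properties pass from $F$ to $K$. The rings $\cO/p^k\cO$ are finite. The group $P_n$ has finite index in $K^\times$ and contains $1+p^m\cO$ for some $m\ge1$. Exactly one of any $n$ consecutive elements of $\abs{K^\times}$ is an $n$-th power.

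We use quantifier elimination in the following form \cite{Mac,PR}: \emph{a subset of $K$ definable in the ring language is a finite Boolean combination of sets $\{t:h(t)\in P_n\}$, with $h\in K[t]$ nonzero and $n\ge1$.} The next lemma collects the standard consequences that we need (compare \cite{HM} and \cite[Sections 2 and 3]{J}).

\begin{lemma}\label{facts}
\leavevmode
\begin{enumerate}
\item[(F1)] An infinite definable subset of $K$ contains a ball.
\item[(F2)] For each definable family $(Y_b)$ of subsets of $K$ there is one integer $n\geq 1$ such that, for every $b$, membership of $t$ in $Y_b$ depends only on $tP_n$ for all sufficiently small $t\ne0$. How small may depend on $b$.
\item[(F3)] In a definable family of finite subsets of $K$, the cardinalities are bounded. So if the family is a chain under inclusion, its union is finite.
\item[(F4)] A nonempty definable subset of $\abs{K^\times}$ has a maximum if it has an upper bound, and a minimum if it has a lower bound in $\abs{K^\times}$.
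\item[(F5)] A bounded, open and closed definable subset of $K$ is a union of balls of a single radius.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $P_n$ is an open subgroup, the condition $h(t)\in P_n$ is locally constant away from the roots of $h$. This gives (F1). If $ct^k$ is the lowest term of $h$, then for small $t\neq0$ the condition is equivalent to $ct^k\in P_n$. This gives (F2) for a single set, and if $n$ works then so do its multiples.

If no $n$ worked for a whole family, the compactness theorem would give a member of the family, in an elementary extension, for which no $n$ works. This is impossible, since the extension is $P$-minimal. In the same way, a failure of (F3) would give an infinite definable set without a ball in an elementary extension.

Finally, (F4) and (F5) hold for arbitrary sets over $F$, because $F$ has value group $\mathbb Z$ and is locally compact. For the sets defined by a given ring formula, each of them is expressed by a ring sentence. So they hold for ring-definable sets over $K$, and by $P$-minimality this suffices.
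\end{proof}

\subsection{Main results}

In the three theorems below, $f:X\subseteq K\to K$ is definable in a $P$-minimal structure. They are the main theorems of \cite{KL}, without the assumption of strictness.

\begin{theorem}\label{diff}
The function $f$ is strictly differentiable at all but finitely many points of $X$.
\end{theorem}

\begin{theorem}[Local Jacobian Property]\label{jac}
The set $X$ is the disjoint union of a finite set $I$ and definable open sets $U_1,\dots,U_k,V$, such that $f$ is constant on each $U_i$, and each point of $V$ lies in a ball $B\subseteq V$ with these properties:
\begin{enumerate}
\item[(a)] $f$ maps $B$ bijectively onto a ball;
\item[(b)] $f$ is strictly differentiable on $B$;
\item[(c)] $\abs{Df}$ is constant on $B$;
\item[(d)] $\abs{f(x)-f(y)}=\abs{Df}\,\abs{x-y}$ for all $x,y\in B$.
\end{enumerate}
\end{theorem}

\begin{theorem}[$p$-adic Local Monotonicity]\label{mono}
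There are disjoint definable sets $U,V\subseteq X$, with $X\setminus(U\cup V)$ finite, such that $f$ is continuous on $U\cup V$, constant on each part of a finite definable partition of $U$, and locally strictly monotone on $V$.
\end{theorem}

Both earlier proofs first study $q(a,a+t)$ as $t\to0$ in a given direction, then compare directions, and then pass from ordinary to strict differentiability. In \cite{KL} this involves generic continuity, a dimension bound for frontiers, Haar measure and a density theorem from \cite{Sch}, followed by a transfer from $F$ to $K$. In \cite{J} it involves definable compactness and asymptotic expansions of the form $Ct^{\alpha}$, whose exponent is then shown to be $1$.

Here we never form a directional derivative. We show that every ball contains a ball on which the slopes are bounded (Lemma \ref{scale}), and that their oscillation, unless it is zero, can be lowered by shrinking the ball further (Lemma \ref{shrink}). Strict differentiability follows directly. Lemma \ref{scale} also deals with the points where the derivative vanishes.

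Several ideas are borrowed. Lemma \ref{colour} is a $p$-adic counterpart of the definable Ramsey lemma for weakly $o$-minimal structures \cite[Section 3.1]{AHHJP}, and we use (F3) in the way Johnson uses his definable Baire theorem. Lemma \ref{scale} takes the place of his proof that $\alpha=1$. Writing an increment as the difference of two larger ones from a single coset of $P_n$ is the device by which \cite{KL} compares directional derivatives. The additional point in Lemma \ref{shrink} is that $n$ can be fixed before the precision is chosen, so that the device can be applied to the slopes themselves. Lemmas \ref{limit} and \ref{image} are known, and are proved only to keep the paper self-contained.

\section{Proofs of the main results}

We fix a definable function $f:X\subseteq K\to K$, with difference quotient $q$.

\subsection{Preliminary lemmas and definitions}

Let $B_0$ be a ball of radius $r_0$. A \emph{colouring} on $B_0$ is a partition of the pairs $(x,t)$, with $x\in B_0$ and $0<\abs t\le r_0$, into finitely many definable classes. Call $n$ \emph{admissible} for the colouring if, for each fixed $x$, the colour of $(x,t)$ depends only on $tP_n$ once $t$ is small enough. By (F2), every colouring has an admissible $n$.

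\begin{lemma}\label{colour}
Let $n$ be admissible for a colouring on $B_0$. There is a ball $B\subseteq B_0$, of radius $\delta$ say, such that for $x\in B$ and $0<\abs t\le\delta$ the colour of $(x,t)$ depends only on $tP_n$. In particular it does not depend on $x$.
\end{lemma}

\begin{proof}
There are finitely many maps $\sigma$ from $K^\times/P_n$ to the set of colours. For each $\sigma$ and each $\delta\le r_0$, put
\[E_{\sigma,\delta}=\{x\in B_0:(x,t)\text{ has colour }\sigma(tP_n)\text{ whenever }0<\abs t\le\delta\}.\]
These sets cover $B_0$, and for fixed $\sigma$ they form a definable chain. By (F3), some $E_{\sigma,\delta}$ is infinite. By (F1) it contains a ball, which we may take of radius at most $\delta$.
\end{proof}

\begin{lemma}\label{scale}
Every ball $B_0\subseteq X$ contains a ball $B$ such that
\begin{enumerate}
\item[(a)] the slopes of $f$ on $B$ are bounded;
\item[(b)] if $f$ has derivative zero at some point of $B$, then $f$ is constant on $B$.
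\end{enumerate}
\end{lemma}

\begin{proof}
The sets $\{x\in B_0:\abs{f(x)}\le R\}$ form a definable chain covering $B_0$. By (F3) and (F1), we may shrink $B_0$ so that $\abs f\le R$ on $B_0$ for some $R$.

Write $g_t(x)=f(x+t)-f(x)$, and let $N$ be the order of $(\cO/p^2\cO)^\times$. Colour $(x,t)$ by two pieces of data: the set $g_t(x)P_N$, which is a coset or $\{0\}$, and the relation $<$, $=$ or $>$ that holds between $\abs{g_t(x+t)}$ and $\abs{g_t(x)}$. Let $B$ and $\delta$ be given by Lemma \ref{colour}. We claim that
\begin{equation}\label{inv}
\abs{q(x,x+pt)}=\abs{q(x,x+t)}\qquad\text{for }x\in B,\ 0<\abs t\le\delta.
\end{equation}

Fix $t$, and note that
\[g_{pt}(x)=g_t(x)+g_t(x+t)+\dots+g_t(x+(p-1)t).\]
If $g_t$ vanishes on all of $B$, the claim is clear. Otherwise the values of $g_t$ on $B$ lie in one coset of $P_N$, and by (F4) $\abs{g_t}$ attains a maximum on $B$, say at $x_0$. The relation in the colour of $(x_0,t)$ is not $>$, and the relation in the colour of $(x_0-t,t)$ is not $<$. Since the colour is independent of $x$, the relation is $=$ throughout $B$.

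Thus for each $x\in B$ the ratio $g_t(x+t)/g_t(x)$ is a unit lying in $P_N$. It is therefore the $N$-th power of a unit, and so lies in $1+p^2\cO$. Hence all $p$ terms of the sum lie in $g_t(x)(1+p^2\cO)$, and $g_{pt}(x)\in g_t(x)(p+p^2\cO)$. This proves \eqref{inv}.

Now fix $x\in B$ and a value $\kappa$ taken by $\abs{q(x,\cdot)}$ on $B\setminus\{x\}$. Consider the nonempty definable set
\[T=\{\abs t:0<\abs t\le\delta,\ \abs{q(x,x+t)}=\kappa\}.\]
It has a maximum by (F4). This maximum exceeds $\abs p\delta$, since otherwise \eqref{inv} would allow us to replace $t$ by $t/p$. Hence $\kappa\le R/(\abs p\delta)$, which proves (a).

By \eqref{inv} again, $T$ has no minimum, so by (F4) it has arbitrarily small elements. If $f$ has derivative zero at $x$, this forces $\kappa=0$. As $\kappa$ was an arbitrary value of $\abs{q(x,\cdot)}$, we obtain (b).
\end{proof}

For a ball $B\subseteq X$, let $\osc(B)$ be the largest distance between two slopes of $f$ on $B$. By (F4) this exists if the slopes are bounded; otherwise put $\osc(B)=\infty$.

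\begin{lemma}\label{shrink}
If $B_0\subseteq X$ is a ball with $0<\osc(B_0)<\infty$, then $B_0$ contains a ball $B'$ with $\osc(B')<\osc(B_0)$.
\end{lemma}

\begin{proof}
Let $n$ be given by (F2) for the family of sets
\[\{t\ne0:x+t\in X,\ q(x,x+t)\in D\},\]
where $x$ ranges over $X$ and $D$ over \emph{all} balls. Choose $m\ge1$ with $1+p^m\cO\subseteq P_n$, and put $\eta=\abs p^{m+n}$ and $r=\osc(B_0)$.

The slopes on $B_0$ lie in a ball of radius $r$, which is a finite disjoint union of balls of radius $\eta r$. Colour $(x,t)$ by the one that contains $q(x,x+t)$. Our $n$ is admissible for this colouring. So Lemma \ref{colour} gives a ball $B\subseteq B_0$ of radius $\delta$ and an element $c\in K$ such that
\begin{equation}\label{cone}
\abs{q(z,z+s)-c}\le\eta r\qquad\text{for }z\in B,\ s\in P_n,\ \abs s\le\delta.
\end{equation}

Let $B'\subseteq B$ be a ball of radius $\eta\delta$, and take distinct points $x$ and $y=x+t$ in $B'$. One of any $n$ consecutive absolute values is that of an $n$-th power, so there is $s\in P_n$ with
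\[\abs p^{-m}\abs t\le\abs s<\abs t/\eta.\]
Then $s+t=s(1+t/s)\in P_n$ and $\abs{s+t}=\abs s<\delta$. The point $z=x-s$ lies in $B$, and $x=z+s$, $y=z+s+t$. By the definition of $q$,
\[t\,\bigl(q(x,y)-c\bigr)=(s+t)\bigl(q(z,y)-c\bigr)-s\bigl(q(z,x)-c\bigr).\]
Applying \eqref{cone} to both terms gives $\abs{q(x,y)-c}\le\eta r\abs s/\abs t<r$. Hence $\osc(B')<r$.
\end{proof}

The remaining two lemmas are immediate when $K$ is a finite extension of $\Qp$: the first because $K$ is complete, and the second by (F1), because the image in question is countable. In general, the first is a case of the definable completeness theorem of Cubides Kovacsics and Delon \cite{CD}, and our proof adapts their idea. The second also follows from the exchange property proved in \cite{HM}.

\begin{lemma}\label{limit}
If $a$ lies in balls $B\subseteq X$ with $\osc(B)$ arbitrarily small, then $f$ is strictly differentiable at $a$.
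\end{lemma}

\begin{proof}
Suppose that no $c\in K$ is the limit of $q$ at $(a,a)$. Given $c$, there is then $\epsilon\in\abs{K^\times}$ such that every ball around $a$ carries a slope at distance more than $\epsilon$ from $c$. On a ball around $a$ with oscillation at most $\epsilon$, all slopes are therefore at the same distance $d(c)\in\abs{K^\times}$ from $c$.

The function $d$ is definable, and locally constant by the ultrametric inequality. It takes arbitrarily small values, since $d(c)\le\osc(B)$ when $c$ is a slope on a ball $B\ni a$. The set
\[Z=\{c\in K:d(c)\le1\text{ and }d(c)\text{ is a square in }\abs{K^\times}\}\]
is open and closed, and has diameter at most $1$. If $d(c)\le\abs\pi$ and $\abs{c'-c}=d(c)/\abs\pi$, then $d(c')=d(c)/\abs\pi$, so exactly one of $c,c'$ lies in $Z$. Such points $c,c'$ can be arbitrarily close to each other, contradicting (F5).
\end{proof}

\begin{lemma}\label{image}
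Let $U$ be the union of all balls in $X$ on which $f$ is constant. Then $f(U)$ is finite.
\end{lemma}

\begin{proof}
Let $W_\delta$ be the set of $x$ with $\abs x\le1/\delta$ such that $B(x,\delta)\subseteq X$ and $f$ is constant on $B(x,\delta)$. The sets $f(W_\delta)$ form a definable chain with union $f(U)$, so by (F3) it suffices to show that each is finite.

Suppose $f(W_\delta)$ is infinite. The balls $B$ with $f(B\cap W_\delta)$ infinite form a definable family by (F1). This family contains $B(0,1/\delta)$, and all its members have radius greater than $\delta$. By (F4) it has a member of least radius. But that member is a finite union of smaller balls, one of which must belong to the family, a contradiction.
\end{proof}

\subsection{Proofs of the three theorems}

\begin{proof}[Proof of Theorem \ref{diff}]
For $\epsilon\in\abs{K^\times}$, let $E_\epsilon$ be the set of points of $X$ that lie in no ball $B\subseteq X$ with $\osc(B)\le\epsilon$. Suppose $E_\epsilon$ contains a ball. By Lemma \ref{scale}(a), it contains one of finite oscillation. All balls in $E_\epsilon$ have oscillation greater than $\epsilon$, so by (F4) one of them has least oscillation. This contradicts Lemma \ref{shrink}.

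So each $E_\epsilon$ is finite by (F1), and their union is finite by (F3). At every other point of $X$, Lemma \ref{limit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jac}]
Let $U$ be as in Lemma \ref{image}. The nonempty fibres of $f|_U$ are finitely many definable open sets $U_1,\dots,U_k$. Let $V$ be the union of all balls $B\subseteq X$ satisfying (a)--(d). It is definable and open, and it is disjoint from $U$ by (a). It remains to show that $I=X\setminus(U\cup V)$ is finite.

If not, $I$ contains a ball $B$. By Theorem \ref{diff} and Lemma \ref{scale}, we may assume that $f$ is strictly differentiable on $B$ and that $B$ satisfies Lemma \ref{scale}(b). Pick $a\in B$. If $Df(a)=0$, then $B\subseteq U$, which is absurd. So $\kappa=\abs{Df(a)}$ is nonzero. After shrinking $B$ around $a$, all slopes on $B$ have absolute value $\kappa$. Then $B$ and all its subballs satisfy (b), (c) and (d).

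In particular $f$ is injective on $B$, so by (F1) the image $f(B)$ contains a ball $B(f(b),\rho)$ with $b\in B$. By (d), its preimage in $B$ is the ball $B\cap B(b,\rho/\kappa)$. This ball satisfies (a) as well, so it lies in $V$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mono}]
Take $U=U_1\cup\dots\cup U_k$ and $V$ as in Theorem \ref{jac}. The function $f$ is locally constant on $U$. On $V$ it is continuous and locally strictly monotone, by (a) and (d).
\end{proof}

\subsection{Generalisation to definable families}

The construction is uniform in parameters.

\begin{corollary}
Let $(f_\alpha)$ be a definable family of functions $f_\alpha:X_\alpha\subseteq K\to K$ in a $P$-minimal structure. In Theorems \ref{jac} and \ref{mono}, the sets $I_\alpha$, $U_\alpha$ and $V_\alpha$ can be chosen to form definable families, with the cardinalities of $I_\alpha$ and $f_\alpha(U_\alpha)$ bounded independently of $\alpha$.
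\end{corollary}

\begin{proof}
The sets $I$, $U$ and $V$ in the proof of Theorem \ref{jac} are defined from $f$ by fixed first-order formulas. The bounds follow from (F3).
\end{proof}

\end{document}
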